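\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\p{\partial}
\def\eps{\varepsilon}
\def\Lb{\underline{L}}
\def\Db{\bar D}
\def\sn{\mbox{$\nabla\mkern-13mu/$\,}}
\def\dd{\mathfrak d}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cY{\mathcal Y}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\cD{\mathcal D}
\def\cB{\mathcal B}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Short pulses of optimal size on Kerr]{Short pulses of optimal size for nonlinear waves on the Kerr background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering problem for a semilinear wave equation with a null form on any subextremal Kerr exterior. The data vanish on the past horizon and consist of a pulse of width $\delta$ and amplitude $\eps$ on past null infinity. Huo and Wang solved this problem on Schwarzschild for $\eps=\delta^{1/2}$, up to a finite time and without uniqueness. We show that for $\eps=O(\delta^{1/2}|\log\delta|)$ the solution is unique and exists in the whole exterior. This range is optimal: for any larger amplitude there is a smooth null form for which the solution blows up. If the null form does not couple the transversal derivative to the angular ones, the optimal range is $\eps\le\eps_0$, with $\eps_0$ independent of $\delta$.
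\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{main}
\Box_g\varphi=Q(\p\varphi,\p\varphi)
\end{equation}
for a real function $\varphi$, where $g$ is a Kerr metric with $|a|<M$ and $Q$ is a null form. We ask how large an incoming short pulse can be if it is to generate a global solution.

In $\mathbb R^{1+3}$, a general quadratic nonlinearity can make small solutions blow up \cite{John}, while the null condition gives small data global existence \cite{Ch86,Kl}. The latter result was extended to slowly rotating Kerr by Luk \cite{Luk}, and to $|a|<M$ by Dafermos, Holzegel, Rodnianski and Taylor \cite{DHRT,DHRT2}; see also Hintz \cite{Hintz}. Scattering from infinity is studied in \cite{DHR,DRS2,KK,LS}.

Christodoulou's short pulses \cite{Ch09} have width $\delta$ and amplitude $\delta^{1/2}$. Wang and Yu \cite{WY} and Miao, Pei and Yu \cite{MPY} used them to construct large global solutions of semilinear equations in Minkowski space. Smaller amplitudes are treated in two dimensions in \cite{DDX}, and critical exponents for certain quasilinear equations are found in \cite{DXY1,DXY2}. Anderson and Zbarsky \cite{AZ} showed that plane waves of systems with the null condition can be linearly unstable. An instability of that kind is behind our blow-up result.

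The closest earlier work is that of Huo and Wang \cite{HW}, on Schwarzschild with amplitude $\delta^{1/2}$. They construct a scattering solution up to a finite time, and leave its uniqueness open \cite[Remark 1.3]{HW}. They also obtain a future global solution, after replacing the Cauchy data outside the pulse by a compactly supported extension. We prove uniqueness, continue the scattering solution itself to the whole exterior, allow all $|a|<M$, and determine the optimal amplitude.

\subsection{Main results}
Let $\Delta=r^2-2Mr+a^2$, with larger root $r_+$, and let $dr^*/dr=(r^2+a^2)/\Delta$. In ingoing Kerr coordinates $(v_0,r,\theta,\phi)$, where $v_0=t+r^*$, the metric is regular on the horizon $\mathcal H^+=\{r=r_+\}$. We work in $\{r\ge r_1\}$, with $r_1\in(M,r_+)$ close to $r_+$. The \emph{exterior} is $\{r\ge r_+\}$.

Section \ref{s2} provides an optical function $v=v_0+O(1/r)$, a coordinate $y\in S^2$ that is constant along the generators of $\{v=\mathrm{const}\}$, and a radius $\hat r=r+O(1)$. For $a=0$ these are $t+r^*$, $(\theta,\phi)$ and $r$. It also provides a time function $t^*$ that is regular on $\mathcal H^+$ and equals $t$ for large $r$. Its level sets are denoted $\Sigma_t$. In the coordinates $(v,r,y)$, with $\Omega_i$ the rotations of $S^2$, put
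\[
T=\p_v,\quad Y=-\p_r,\quad \sn_i=r^{-1}\Omega_i,\qquad D\in\{T,Y,\sn\},\quad \Db\in\{Y,\sn\}.
\]
Let $L$ be a smooth $T$-invariant vector field equal to the Boyer--Lindquist field $\p_t+\p_{r^*}$ for large $r$, and let $\Db^+\in\{L,\sn\}$.

\begin{definition}\label{null}
$Q$ satisfies the \emph{incoming null condition} if it is a sum of terms $\Lambda\,D\varphi\,\Db\varphi$ with all $T^i(rY)^j\Omega^k\Lambda$ bounded. It is \emph{non-mixing} if no term $\Lambda\,T\varphi\,\sn\varphi$ occurs.

$Q$ satisfies the \emph{outgoing null condition} if it is a sum of terms $\Lambda\,D\varphi\,\Db^+\varphi$ and $r^{-1}\Lambda\,D\varphi\,D\varphi$ with $|\p_{t^*}^i\p_r^j\Omega^k\Lambda|\lesssim\la t^*\ra^{-i}r^{-j}$ in the coordinates $(t^*,r,\theta,\phi)$.
\end{definition}

For $a=0$, the first class contains that of \cite[Definition 1.1]{HW}. The second condition is that of \cite{Luk}. It is needed only near future null infinity, where the first condition allows the bad term $(Y\varphi)^2$. The form $g^{-1}(d\varphi,d\varphi)$ satisfies both conditions and is non-mixing.

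Fix $\psi_0\in C^\infty(\mathbb R\times S^2)$ supported in $[0,1]\times S^2$. For $\eps,\delta>0$ set
\[
\varphi^0=\eps\,\hat r^{-1}\psi_0(v/\delta,y),\qquad \eps_*=\eps(\eps+\delta).
\]

\begin{definition}\label{scat}
A $C^2$ solution of \eqref{main} in $\{t^*\le t_1,\ r\ge r_+\}$ is a \emph{scattering solution} if the following holds for every $V\in\mathbb R$. With $w=\varphi-\varphi^0$ and $S_t=\Sigma_t\cap\{v\le V,\ r\ge r_+\}$, the function $\sup_{S_t}|Dw|$ is integrable at $t=-\infty$, and
\[
\|Dw\|_{L^2(S_t)}+\|w/r\|_{L^2(S_t)}\to0\quad\text{as }t\to-\infty.
\]
\end{definition}

Thus the data are trivial on the past horizon, and the radiation field on past null infinity is $\eps\psi_0(v/\delta,y)$.

\begin{theorem}[Scattering]\label{T1}
Let $|a|<M$, and let $Q$ satisfy the incoming null condition. Fix $\psi_0$, $A>0$, $t_1\ge0$ and $n\in\mathbb N$. There are $\delta_0,\eps_0>0$ such that the following holds. Suppose that $\delta\le\delta_0$, $\eps\le\eps_0$, and
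\begin{equation}\label{range}
\eps\le A\,\delta^{1/2}|\log\delta|\qquad\text{or}\qquad Q\text{ is non-mixing}.
\end{equation}
Then there is exactly one scattering solution in $\{t^*\le t_1,\ r\ge r_+\}$. It is smooth and vanishes for $v\le0$. With constants independent of $\eps$ and $\delta$,
\begin{align*}
\big|(\delta T)^i(rY)^j\Omega^k\big(\hat r\varphi-\eps\psi_0(v/\delta,y)\big)\big|&\lesssim\eps_*r^{-1}&&(0\le v\le\delta,\ i+j+k\le n),\\
|D\varphi|&\lesssim\eps_*r^{-9/4}&&(v\ge\delta).
\end{align*}
\end{theorem}

\begin{theorem}[Global development]\label{T2}
Suppose in addition that $Q$ satisfies the outgoing null condition. Then, for smaller $\delta_0$ and $\eps_0$, the scattering solution extends uniquely to a smooth solution in the whole exterior. To the future of an outgoing hypersurface, it is a small decaying solution in the sense of Theorem \ref{small}, with data of size $O(\eps_*)$.
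\end{theorem}

\begin{theorem}[Optimality]\label{T3}
Let $|a|<M$.
\begin{enumerate}
\item[(i)] Let $\eps(\delta)>0$ satisfy $\limsup_{\delta\to0}\eps(\delta)/(\delta^{1/2}|\log\delta|)=\infty$. Then there are a smooth $Q$ satisfying both null conditions, a profile $\psi_0=\psi(s)$, and a sequence $\delta_n\to0$ with the following property. For $(\delta,\eps)=(\delta_n,\eps(\delta_n))$ there is no scattering solution in $\{t^*\le0,\ r\ge r_+\}$. The solution becomes unbounded at a point outside the black hole.
\item[(ii)] Let $Q=g^{-1}(d\varphi,d\varphi)$, and fix $\eps$ with $\eps\sup_{s,y}\psi_0(s,y)/\hat r(r_+,y)>1$. Then for small $\delta$ there is no scattering solution in $\{t^*\le0,\ r\ge r_+\}$.
\end{enumerate}
\end{theorem}

Consequently, global existence holds for all null forms, all profiles and all small $\delta$ \emph{if and only if} $\eps=O(\delta^{1/2}|\log\delta|)$. In the non-mixing class, the bound $\eps\le\eps_0$ is optimal up to the value of $\eps_0$.

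\begin{remark}
If $\psi_0\ne0$, the pulse has energy $\sim\eps^2/\delta$, and a flux of that size crosses $\mathcal H^+$ in the strip $0\le v\le\delta$. This energy is of order one in \cite{HW}. Here it can be of order $|\log\delta|^2$, or of order $\delta^{-1}$ in the non-mixing case. The energy behind the pulse is $O(\eps_*^2)$. The isometry $(t,\phi)\mapsto(-t,-\phi)$ gives the corresponding statements for data at future null infinity.
\end{remark}

\begin{remark}
The form $Q$ in Theorem \ref{T3}(i) is built from the function $\eps(\delta)$. We do not determine the threshold for each individual mixing form. Uniqueness is asserted in the class of Definition \ref{scat}.
\end{remark}

\subsection{Outline of the proof}
In the variables $s=v/\delta$ and $x=1/r$, the strip is a fixed compact domain that reaches from past null infinity through the horizon. A single energy estimate covers it. Only the mixing term is not perturbative. It can be estimated either at the cost of a factor $\exp(C\eps/\sqrt\delta)$, or at the cost of one derivative but with a gain of $\eps$. When the exponential is a power of $\delta^{-1}$, finitely many uses of the second estimate remove it. This is the source of the logarithm.

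Behind the pulse the solution is small. A weighted estimate carries it past spacelike infinity to an outgoing cone, where \cite{DHRT} applies.

For Theorem \ref{T3}(i), we write down a wave that grows exponentially on top of the pulse and then blows up. Above the threshold it starts out smaller than any power of $\delta$. The error made in cutting it off can then be absorbed into the coefficients of $Q$, as in the classical counterexamples to unique continuation.

Section \ref{s2} contains the preliminaries. Sections \ref{s3} and \ref{s4} prove existence, Section \ref{s5} proves uniqueness, and Section \ref{s6} proves Theorem \ref{T3}.

\section{Preliminaries}\label{s2}
\subsection{The incoming foliation}
Put $x=1/r\in[0,x_1]$, where $x_1=1/r_1$. Let $\eta(x)=x^2\Delta$ and $\varrho^2=r^2+a^2\cos^2\theta$. In ingoing Kerr coordinates,
\begin{equation}\label{conf}
\begin{split}
r\varrho^2\Box_g(xf)={}&a^2\sin^2\theta\,\p_{v_0}^2f-2(1+a^2x^2)\p_{v_0}\p_xf+\p_x(x^2\eta\,\p_xf)+\triangle_{S^2}f\\
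&+2a\p_{v_0}\p_\phi f-2ax^2\p_x\p_\phi f-2a^2x\p_{v_0}f-2ax\p_\phi f+x\eta'f .
\end{split}
\end{equation}
The principal symbol $G=\varrho^2g^{-1}$ is smooth and Lorentzian up to $x=0$. The following optical function is due to Pretorius and Israel \cite{PI}. We include a proof of the regularity that we need.

\begin{lemma}\label{opt}
There is a smooth axisymmetric function $h$ on $[0,x_1]\times S^2$, vanishing at $x=0$, such that $v=v_0+h$ satisfies $G(dv,dv)=0$. Moreover $G(dv,dx)=-x^2\sqrt{\cR}$, where $\cR\ge r^4$.
\end{lemma}

\begin{proof}
The equation is $a^2\sin^2\theta+|\nabla_{S^2}h|^2=2(1+a^2x^2)h_x-x^2\eta h_x^2$, and $x=0$ is non-characteristic for it. On the characteristic starting at $\theta_0$, both sides equal $\kappa=a^2\sin^2\theta_0$. This characteristic is given by
\[
\theta''=-a^2\sin\theta\cos\theta,\quad\theta(0)=\theta_0,\quad\theta'(0)=0,
\]
where the parameter is $\sigma=\int_r^\infty\cR^{-1/2}dr$ and $\cR=(r^2+a^2)^2-\kappa\Delta$.

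For $r\ge M$ we have $|\Delta|\le r^2$. Hence $\cR\ge r^4$, $|a|\sigma<1$, $|\p_\kappa\sigma|\le1/(6r^3)$ and $|\theta'|\le|a|$. At fixed $\sigma$, the function $\xi=\p\theta/\p\theta_0$ solves $\xi''=-a^2\cos(2\theta)\xi$. Sturm comparison gives $\xi\ge\cos(a\sigma)\ge\cos1$. At fixed $r$, therefore,
\[
\p\theta/\p\theta_0=\xi+\theta'\,\p_\kappa\sigma\,a^2\sin2\theta_0\ge\cos1-\tfrac16>0.
\]
The characteristic flow is smooth on $S^2$ and fixes the poles. It is thus a diffeomorphism of $S^2$ for each $x$, and the method of characteristics gives $h$.
\end{proof}

Let $y$ be constant along the generators of $\{v=\mathrm{const}\}$ and equal to $(\theta,\phi)$ at $x=0$. In the coordinates $(v,x,y)$ we have $G^{vv}=G^{vA}=0$, and $G^{AB}$ is positive definite. Also $G^{xx}=x^2\eta$ and $G^{xA}=O(x^2)$. By \eqref{conf}, the coefficient of the first order term in $\p_x$ is $O(x)$.

Solving a linear ordinary differential equation in $x$, choose a smooth $e(x,y)>0$ with $e(0,y)=1$ such that the substitution $f=e\Phi$ removes the first order term in $\p_v$. Set $\hat r=r/e$. Then
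\begin{equation}\label{normal}
\Box_g\varphi=x^3e_1\,(-2\p_v\p_x+P)\Phi,\qquad\Phi=\hat r\varphi,
\end{equation}
where $e_1(x,y)>0$ is smooth. The operator $P$ is axisymmetric and of second order in $x\p_x$ and $\Omega_i$. Its coefficients are smooth in $(x,y)$, and $P1=O(x)$. Its principal symbol is
\[
\sigma_P(\xi)=p^{xx}\xi_x^2+2p^{xA}\xi_x\xi_A+\gamma^{AB}\xi_A\xi_B,\qquad\gamma>0,\qquad p^{xx}|_{x=x_1}<0.
\]

\subsection{Time function and commutators}
The function $v-r$ is a time function, because $G(d(v-r),d(v-r))=\Delta-2\sqrt\cR<0$. The function $t$ is a time function for $r>r_+$. Let $t^*$ be a regularized minimum of the two, so that $dt^*$ is a convex combination of their differentials. Put
\[
\rho=v-t^*,\qquad u=t^*-\rho .
\]
Then $\rho$ increases with $r$. It equals $r$ near the horizon and $r^*+h$ for large $r$. For large $r$, the function $u=t-r^*-h$ is optical.

For large $r$ we also use Boyer--Lindquist coordinates. With $\Lb=\p_t-\p_{r^*}$ and $\Phi_+=(r^2+a^2)^{1/2}\varphi$,
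\begin{equation}\label{BL}
\begin{split}
\frac{\Delta\varrho^2\,\Box_g\varphi}{(r^2+a^2)^{3/2}}={}&-\Lb L\Phi_++O(r^{-3})\Phi_+\\
&+\frac{\Delta}{(r^2+a^2)^2}\Big(\triangle_{S^2}+a^2\sin^2\theta\,\p_t^2-\frac{4Mar}{\Delta}\p_t\p_\phi-\frac{a^2}{\Delta}\p_\phi^2\Big)\Phi_+ .
\end{split}
\end{equation}
Let $\Gamma$ range over finitely many smooth $T$-invariant vector fields that span every tangent space. For large $r$ we take them to be $\p_t$, $\p_{r^*}$, the Boyer--Lindquist rotations, or zero. Each $\Gamma$ is a combination of $\p_v$, $x\p_x$ and $\Omega_i$ with coefficients smooth in $(x,y)$. From \eqref{BL},
\begin{equation}\label{comm}
|[\Box_g,\Gamma^\alpha]f|\lesssim r^{-2}\sum_{|\beta|\le|\alpha|}|D\Gamma^\beta f| .
\end{equation}
We write $\mathbf T[f]$ for the energy-momentum tensor of $f$.

\subsection{Two known results}
The first is the boundedness theorem of Dafermos, Rodnianski and Shlapentokh-Rothman \cite{DRS}. If $|a|<M$ and $\Box_gf=0$ in the exterior, then
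\begin{equation}\label{bdd}
\|Df\|_{L^2(\Sigma_t\cap\{r\ge r_+\})}\le C\|Df\|_{L^2(\Sigma_{t'}\cap\{r\ge r_+\})}\qquad(t\ge t').
\end{equation}
The second is the semilinear case of the main theorem of \cite{DHRT}. That case holds for all $|a|<M$, and it covers our nonlinearities by \cite[Proposition 4.7.2]{DHRT}. The initial hypersurface, which we call $\mathcal S$, crosses the horizon. It is spacelike for bounded $r$ and is an outgoing null cone for large $r$. Thus $u$ is bounded on $\mathcal S$. We translate $\mathcal S$ so that $v>1$ and $t^*>1$ on it.

\begin{theorem}[\cite{DHRT}]\label{small}
Let $|a|<M$, and let $Q$ satisfy the outgoing null condition. There are $k_0$ and $\eps_1>0$ such that the following holds. Let $\varphi$ be a smooth solution near $\mathcal S$ with
\[
\sup_{\mathcal S}\sum_{|\alpha|\le k_0}\big(r|\Gamma^\alpha\varphi|+r^{7/4}|L(r\Gamma^\alpha\varphi)|\big)\le\eps_1 .
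\]
Then $\varphi$ extends smoothly to the future of $\mathcal S$. Its weighted energy on the time translates of $\mathcal S$ is bounded by a constant times the initial one, and $\varphi$ decays at an inverse polynomial rate.
\end{theorem}

The hypothesis in \cite{DHRT} is the smallness of a higher order $r^p$-weighted energy with $p<2$. The pointwise bound above implies it.

\section{Global existence in the null strip}\label{s3}
\subsection{The rescaled equation and its data}
Since $\varphi=xe\Phi$ and $Y=x^2\p_x$, we have $T\varphi=xe\p_v\Phi$. Also $\Db\varphi$ is $x^2$ times a combination of $\Phi$, $x\p_x\Phi$ and $\Omega\Phi$. By \eqref{normal} and the incoming null condition, \eqref{main} becomes
\begin{equation}\label{eqv}
2\p_v\p_x\Phi=P\Phi+\p_v\Phi\,\big(A_0\Phi+A_1x\p_x\Phi+B^i\Omega_i\Phi\big)+q(\Phi).
\end{equation}
Here $q$ is a quadratic form in $(\Phi,x\p_x\Phi,\Omega\Phi)$. All coefficients are bounded, together with their derivatives under $\p_v$, $x\p_x$ and $\Omega$. If $Q$ is non-mixing, then $B=0$.

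Let $s=v/\delta$ and $\cK=[0,1]_s\times[0,x_1]\times S^2$. On $\cK$, equation \eqref{eqv} reads $\cL\Phi=N(\Phi)$, where
\[
\cL=2\p_s\p_x-\delta P,\qquad N(\Phi)=\p_s\Phi\,\big(A_0\Phi+A_1x\p_x\Phi+B^i\Omega_i\Phi\big)+\delta q(\Phi).
\]
The commutators are $Z\in\{\p_s,x\p_x,\Omega_i\}$.

Write $\Phi=\Phi^0+\Psi$ with $\Phi^0=\eps\psi_0(s,y)$, and let $F^0=N(\Phi^0)-\cL\Phi^0$. Then $|Z^\alpha F^0|\lesssim\eps_*$. Let $\chi_j=\chi(jx)$, where $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We solve
\begin{equation}\label{app}
\cL\Psi=N(\Phi^0+\Psi)-N(\Phi^0)+\chi_jF^0,\qquad\Psi=0\ \text{ for }t^*\ll0 .
\end{equation}
The forcing has compact support in spacetime, so this is an ordinary Cauchy problem. Its solution vanishes for $v\le0$, and near $x=0$ in $\cK$. For $v\ge\delta$ the equation is \eqref{main}. All estimates below are uniform in $j$.

\subsection{Energy estimates}
Put $\tau=s+x$ and $\dd f=(f,\p_sf,\p_xf,\sqrt\delta\,\Omega f)$. With the measure $ds\,dx\,dy$ on $\cK$, define
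\[
\|f\|_{k,\mu}=\sum_{|\alpha|\le k}\|e^{-\mu\tau}\dd Z^\alpha f\|_{L^2(\cK)},\qquad\|f\|_k=\|f\|_{k,0}.
\]
Sobolev's inequality in $(s,y)$, and then in $x$, gives $|Z^\alpha f|\lesssim\|f\|_{|\alpha|+2}$.

\begin{lemma}\label{lin}
There are $C_0$ and $\mu_0$ such that, for small $\delta$ and all $\mu\ge\mu_0$,
\[
\mu\|e^{-\mu\tau}\dd f\|_{L^2(\cK)}\le C_0\|e^{-\mu\tau}\cL f\|_{L^2(\cK)}
\]
for every smooth $f$ that vanishes on $s=0$ and near $x=0$.
\end{lemma}

\begin{proof}
We have $\cL f\,(f_s+f_x)=\p_sJ^s+\p_xJ^x+\operatorname{div}_y(\cdots)+O(|\dd f|^2)$, where
\begin{align*}
J^s&=f^2+f_x^2+\tfrac\delta2\sigma_P(df),\\
J^x&=f^2+f_s^2+\tfrac\delta2\big(\gamma^{AB}f_Af_B-p^{xx}f_x^2\big)-\delta\big(p^{xx}f_x+p^{xA}f_A\big)f_s .
\end{align*}
For small $\delta$ we have $J^s\ge0$ and $J^s+J^x\gtrsim|\dd f|^2$. Moreover $J^x\ge0$ at $x=x_1$, because $p^{xx}<0$ there. Multiply by $e^{-2\mu\tau}$, integrate over $\cK$, and absorb the error term by taking $\mu$ large.
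\end{proof}

Let $\tilde Z=Z+1$ if $Z=x\p_x$, and $\tilde Z=Z$ otherwise. Then $\p_xZ^\alpha=\tilde Z^\alpha\p_x$. Hence $\cL Z^\alpha-\tilde Z^\alpha\cL$ is $\delta$ times an operator of order $|\alpha|+1$ in $Z$, and
\begin{equation}\label{commZ}
|\cL Z^\alpha f-\tilde Z^\alpha\cL f|\le C_\alpha\sum_{|\beta|\le|\alpha|}|\dd Z^\beta f| .
\end{equation}

\subsection{Bootstrap argument}
\begin{proposition}\label{strip}
Let $n$ be large. If $\delta$ and $\eps$ are small and \eqref{range} holds, then \eqref{app} has a smooth solution on $\cK$, and
\begin{equation}\label{stripest}
|Z^\alpha\Psi|\lesssim\eps_*x\qquad(|\alpha|\le n-2).
\end{equation}
The constants depend only on $A$, $n$ and finitely many bounds for the coefficients and for $\psi_0$. For fixed $\delta$ and $\eps$, we have $|Z^\alpha\Psi|\le C_{\alpha,\delta}\,x$ for every $\alpha$.
\end{proposition}

\begin{proof}
Replace $F^0$ by $\vartheta F^0$, with $\vartheta\in[0,1]$. Suppose that $\Psi$ is a smooth solution on $\cK$ with
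\begin{equation}\label{boot}
|Z^\alpha\Psi|\le\eps\qquad(|\alpha|\le n).
\end{equation}
Put $k_1=2n-2$, and expand $\tilde Z^\alpha\big(N(\Phi^0+\Psi)-N(\Phi^0)\big)$ for $|\alpha|\le k_1$. In each term, one factor is either a derivative of $\Phi^0$ or a derivative of $\Psi$ of order at most $n$. That factor is $O(\eps)$. The other factor is $Z^\gamma\Psi$ with $|\gamma|\le|\alpha|+1$. It is bounded by $\sum_{|\beta|\le|\alpha|}|\dd Z^\beta\Psi|$, unless $Z^\gamma$ consists of $|\alpha|+1$ rotations. This exception occurs in $\delta q$, where the factor $\delta$ compensates for it, and in the single term $\p_s\Phi\,B^i\Omega_iZ^\alpha\Psi$. With \eqref{commZ} we obtain
\[
|\cL Z^\alpha\Psi|\le C_n\eps_*+C_n\sum_{|\beta|\le|\alpha|}|\dd Z^\beta\Psi|+C_1\eps\,|\Omega Z^\alpha\Psi| .
\]
The constant $C_1$ is a fixed multiple of $\sup|B|\,(1+\sup|\p_s\psi_0|)$. In particular, it is \emph{independent of $n$}. For $k\le k_1$, Lemma \ref{lin} gives
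\begin{equation}\label{two}
\mu\|\Psi\|_{k,\mu}\le C_n\eps_*+C_n\|\Psi\|_{k,\mu}+\min\Big(C_0C_1\frac{\eps}{\sqrt\delta}\|\Psi\|_{k,\mu},\ C_nC_1\eps\|\Psi\|_{k+1,\mu}\Big).
\end{equation}

If $Q$ is non-mixing, then $C_1=0$, and \eqref{two} gives $\|\Psi\|_{k_1}\lesssim\eps_*$. Otherwise we use the first entry of the minimum, with $\mu=\mu_0+2C_n+2C_0C_1\eps/\sqrt\delta$. This gives
\[
\|\Psi\|_{k_1}\le C_n\eps_*e^{C_2\eps/\sqrt\delta}\le C_n\eps_*\delta^{-C_2A},\qquad C_2=2C_0C_1(1+x_1).
\]
The second entry, with $\mu=\mu_0+2C_n$, gives
\[
\|\Psi\|_k\le C_n\big(\eps_*+\eps\|\Psi\|_{k+1}\big)\qquad(k<k_1).
\]
Apply this $n-4$ times. Since $\eps\le\delta^{1/3}$, we find
\[
\|\Psi\|_{n+2}\le C_n\eps_*\big(1+\delta^{(n-4)/3-C_2A}\big)\lesssim\eps_*\qquad\text{if }n\ge4+3C_2A.
\]
In both cases $|Z^\alpha\Psi|\lesssim\eps(\eps+\delta)$ for $|\alpha|\le n$. This improves \eqref{boot} when $\eps+\delta$ is small.

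For $k>k_1$, the lower factor in each product is bounded in $L^\infty$ by $\|\Psi\|_{k-1}$. The estimate of order $k$ is then linear, and induction gives $\|\Psi\|_k\le C_{k,\delta}$.

Consider the set of $\vartheta$ for which a smooth solution with \eqref{boot} exists. It contains $0$. It is closed by the last bounds, and it is open by Cauchy stability and the improvement of \eqref{boot}. So it contains $1$. Finally, the equation gives $|\p_s\p_xZ^\alpha\Psi|\lesssim\eps_*$ for $|\alpha|\le n-2$, and a bound $C_{\alpha,\delta}$ for all $\alpha$. Integration from $s=0$ and $x=0$ produces the factor $x$.
\end{proof}

\subsection{Smallness on the last cone}
\begin{lemma}\label{last}
On $\{v=\delta\}$ we have $|\Db\Gamma^\alpha\varphi|\lesssim\eps_*r^{-3}$ for $2|\alpha|+1\le n-2$.
\end{lemma}

\begin{proof}
Let $\bar Z\in\{x\p_x,\Omega_i\}$. We claim that, on $\{v=\delta\}$,
\[
|\p_v^i\bar Z^\alpha\Phi|\lesssim\eps_*x\qquad(2i+|\alpha|\le n-2).
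\]
All derivatives of $\Phi^0$ and $F^0$ vanish at $s=1$. Hence the case $i=0$ is \eqref{stripest}, and we may apply $\p_v^i$ to \eqref{eqv}. For $f=\p_v^{i+1}\Phi$ this gives
\[
2\p_xf=\big(A_0\Phi+A_1x\p_x\Phi+B^l\Omega_l\Phi\big)f+E_i .
\]
Here $E_i$ involves at most two $\bar Z$ derivatives of $\p_v^l\Phi$ with $l\le i$. After commuting with $\bar Z^\alpha$, we have a linear system of ordinary differential equations. Its coefficients are bounded, its source is $O(\eps_*x)$, and its solution vanishes near $x=0$. The claim follows by induction on $i$. The lemma follows because $\varphi=xe\Phi$ and $\Db=x\bar Z$.
\end{proof}

\section{The small data problem behind the pulse}\label{s4}
\subsection{A weighted energy estimate}
For Theorem \ref{T1}, let $\cD=\{v\ge\delta,\ t^*\le t_1\}$. For Theorem \ref{T2}, fix $u_1>\sup_{\mathcal S}u$, take $t_1$ large compared with $u_1$, and add the set $\{t^*\ge t_1,\ u\le u_1\}$ to $\cD$. In both cases $\cD\cup\{v\le\delta\}$ is a past set, and each slice $\cD_t=\cD\cap\Sigma_t$ has the form $\{\rho\ge\mathrm{const}\}$. On $\cD$ we have
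\[
\la t^*\ra+\la u\ra\lesssim r,\qquad\text{and}\qquad\la u\ra\sim r\ \text{ for }t^*\le t_1 .
\]

\begin{proposition}\label{ext}
Let $k\ge6$, and let $\eps$ and $\delta$ be as in Proposition \ref{strip} with $n\ge2k+3$. If $\eps_*$ is small, the solution of \eqref{app} extends smoothly to $\cD$, and
\begin{equation}\label{pw}
|D\Gamma^\alpha\varphi|\lesssim\eps_*r^{-1}\la u\ra^{-5/4},\qquad|\Gamma^\alpha\varphi|\lesssim\eps_*r^{-1}\la u\ra^{-3/4}\qquad(|\alpha|\le k-2).
\end{equation}
\end{proposition}

\begin{proof}
Let $W=(1+\sup_\cD u-u)^{5/2}$, and set
\[
E(t)=\sum_{|\alpha|\le k}\int_{\cD_t}W|D\Gamma^\alpha\varphi|^2,\qquad
E^+(t)=\sum_{|\alpha|\le k}\int_{\cD_t}|W'|\,|\Db^+\Gamma^\alpha\varphi|^2 .
\]
We use $E^+$ only for $t\ge t_1$. There we take the angular derivatives in $\Db^+$ to be the Boyer--Lindquist ones, which changes only the $r^{-1}$ terms in Definition \ref{null}. Sobolev's inequality on the shells $[\rho,\rho+1]\times S^2\subset\cD_t$ gives
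\begin{equation}\label{sob}
|D\Gamma^\alpha\varphi|\lesssim r^{-1}\la u\ra^{-5/4}E^{1/2},\qquad|\Db^+\Gamma^\alpha\varphi|\lesssim r^{-1}(E^+)^{1/2}\qquad(|\alpha|\le k-2).
\end{equation}

Let $X$ be a $T$-invariant future timelike vector field equal to $T$ for large $r$. Apply the multiplier $WX$ to $f=\Gamma^\alpha\varphi$. For large $r$, the weight produces a term of the good sign, as in \cite{Al}:
\[
|W'|\,\mathbf T[f](T,-\nabla u)\ge c|W'|\,|\Db^+f|^2-Cr^{-4}W|Df|^2 .
\]
The deformation tensor of $X$, the commutators \eqref{comm}, and the $W'$ term for bounded $r$ contribute $O(\la t\ra^{-2}E)$. The fluxes through $r=r_1$ and $u=u_1$ have the good sign. By Lemma \ref{last}, the incoming flux through $v=\delta$ is
\[
\lesssim\eps_*^2\int_{r_1}^\infty r^{5/2}\,r^{-6}\,r^2\,dr\lesssim\eps_*^2 .
\]

In each term of $\Gamma^\alpha Q$, apply \eqref{sob} to the factor with fewer derivatives. For $t\le t_1$ no null structure is needed, and $\|W^{1/2}\Gamma^\alpha Q\|_{L^2(\cD_t)}\lesssim\la t\ra^{-9/4}E$. For $t\ge t_1$, the outgoing null condition gives
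\[
\|W^{1/2}\Gamma^\alpha Q\|_{L^2(\cD_t)}\lesssim t^{-1}(EE^+)^{1/2}+t^{-2}E .
\]
Now use $t^{-1}E(E^+)^{1/2}\le c'E^++C_{c'}t^{-2}E^2$ with $c'$ small. Since $E$ vanishes at early times,
\[
E(t)+\int_{t_1}^{\max(t,t_1)}E^+\,dt'\lesssim\eps_*^2+\int_{-\infty}^t\la t'\ra^{-2}(E+E^2)\,dt' .
\]
By continuity and Gr\"onwall's inequality, $E\lesssim\eps_*^2$. Thus $D\varphi$ stays bounded, and the solution continues through $\cD$.

The first bound in \eqref{pw} is \eqref{sob}. For the second, integrate in $\rho$ from infinity, where $\varphi$ vanishes. Then use the Cauchy--Schwarz inequality and Sobolev's inequality on spheres.
\end{proof}

At higher orders the energy estimate is linear in the top order terms. For fixed $\delta$ and $\eps$, all derivatives are therefore locally bounded uniformly in $j$.

\subsection{Existence in Theorems \ref{T1} and \ref{T2}}
In the setting of Theorem \ref{T2} we need one more bound. By \eqref{BL}, \eqref{pw} and the outgoing null condition, for large $r$ and $|\alpha|\le k-4$,
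\[
|\Lb L\Gamma^\alpha\Phi_+|\lesssim\eps_*r^{-1}\la u\ra^{-5/4}\sum_{|\beta|\le|\alpha|}|L\Gamma^\beta\Phi_+|+\eps_*r^{-2}\la u\ra^{-3/4}.
\]
Take a point of $\mathcal S$ with $r$ large, and follow the integral curve of $\Lb$ to the past. The curve stays in $\cD$, and $\varphi$ eventually vanishes on it. Along it, $r\sim v+|u|$. Gr\"onwall's inequality gives
\begin{equation}\label{Lest}
|L\Gamma^\alpha\Phi_+|\lesssim\eps_*\int_{-\infty}^{u_1}(v+|u|)^{-2}\la u\ra^{-3/4}\,du\lesssim\eps_*r^{-7/4}\qquad\text{on }\mathcal S .
\end{equation}

Now let $j\to\infty$. A subsequence converges in $C^\infty_{\rm loc}$ to a solution of \eqref{main} that vanishes for $v\le0$. It satisfies \eqref{stripest} and \eqref{pw}, which give the estimates of Theorem \ref{T1} after increasing $n$.

On $\{0\le v\le V\}$ we have $r\sim|t^*|$ at early times. There $|D(\varphi-\varphi^0)|\le C_\delta r^{-2}$ and $|\varphi-\varphi^0|\le C_\delta r^{-7/4}$. So $\varphi$ is a scattering solution.

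For Theorem \ref{T2}, take $k\ge k_0+6$. By \eqref{pw} and \eqref{Lest}, the quantity in Theorem \ref{small} is $O(\eps_*)$. That theorem continues $\varphi$ to the future of $\mathcal S$. \qed

\section{Uniqueness}\label{s5}
The next proposition completes the proofs of Theorems \ref{T1} and \ref{T2}. It requires no smallness.

\begin{proposition}\label{uniq}
Let $Q$ satisfy the incoming null condition, and let $\varphi$ be a scattering solution. Then $\varphi=0$ for $v\le0$. Let $\varphi'$ be a $C^2$ solution on a past set $\mathcal J$ in the domain of $\varphi$. If $\varphi'$ vanishes for $v\le0$ and satisfies Definition \ref{scat} on $\mathcal J$, then $\varphi'=\varphi$ on $\mathcal J$.
\end{proposition}

\begin{proof}
First take $V=0$, so that $\varphi^0=0$ on $S_t=\{\rho\le-t\}$. For $t'\ll0$, extend the Cauchy data from $S_{t'}$ to $\Sigma_{t'}$ by reflection in $\rho$ and a cutoff at scale $|t'|$. By Definition \ref{scat}, the energy of the extension tends to $0$ as $t'\to-\infty$.

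Solve $\Box_gf=\mathbf 1_{\{v\le0\}}Q(\p\varphi,\p\varphi)$ with these data. Since $\{v\le0\}$ is a past set, $f=\varphi$ on it. Duhamel's formula and \eqref{bdd} give
\[
\|D\varphi\|_{L^2(S_t)}\lesssim o(1)+\int_{t'}^t\sup_{S_{t''}}|D\varphi|\;\|D\varphi\|_{L^2(S_{t''})}\,dt'' .
\]
Apply Gr\"onwall's inequality and let $t'\to-\infty$. Then $D\varphi=0$ for $v\le0$. The constant value of $\varphi$ is zero, because $\|\varphi/r\|_{L^2(S_t)}\to0$.

Next let $V>0$ and $\xi=\varphi-\varphi'$. At early times, $r\sim|t^*|$ is large on $\{0\le v\le V\}$, so the Killing field $T$ is timelike there. We have $|D\varphi^0|\le Cr^{-1}$ and $|\Db\varphi^0|\le Cr^{-2}$, where constants may now depend on $\delta$, $\eps$ and $V$. The incoming null condition gives
\[
|\Box_g\xi|\le m(t^*)|D\xi|+Cr^{-1}|\Db\xi|,\qquad m\in L^1\text{ near }-\infty .
\]
Use the multiplier $e^{-v}T$ on $\mathcal J\cap\{0\le v\le V\}$. The boundary of $\mathcal J$ is an achronal Lipschitz hypersurface. The fluxes through it and through $v=V$ have the good sign.

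The weight produces a positive term $\gtrsim|\Db\xi|^2$. It absorbs $Cr^{-1}|\Db\xi||D\xi|$ at the cost of $Cr^{-2}|D\xi|^2$, and $r^{-2}$ is integrable in time. The energy of $\xi$ tends to $0$ as $t^*\to-\infty$. By Gr\"onwall's inequality, $\xi=0$ at early times in $\{v\le V\}$. Since $V$ is arbitrary, uniqueness for the Cauchy problem gives $\xi=0$ on $\mathcal J$.
\end{proof}

\section{Blow-up above the threshold}\label{s6}
\subsection{Proof of Theorem \ref{T3}(ii)}
Let $f$ be the scattering solution for $Q=0$. Apply Theorem \ref{T1} with amplitude $\delta$ and use linearity. This gives $\hat rf=\eps\psi_0+O(\eps\delta)$ in the strip. So $f>1$ at some point of $\mathcal H^+\cap\{t^*\le0\}$ when $\delta$ is small.

At early times, Nirenberg's transform $-\log(1-f)$ is a scattering solution for $Q=g^{-1}(d\varphi,d\varphi)$. Suppose that a scattering solution $\varphi$ existed in $\{t^*\le0,\ r\ge r_+\}$. By Proposition \ref{uniq}, the linear waves $1-e^{-\varphi}$ and $f$ would agree at early times, hence everywhere. This contradicts $1-e^{-\varphi}<1$. \qed

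\subsection{Proof of Theorem \ref{T3}(i)}
Fix a smooth $\psi(s)$, supported in $[0,1]$, with $\psi(s)=s$ on $I=[\frac13,\frac23]$. In this subsection $\phi$ is the azimuth of $y$, and $\Omega=\p_\phi$ is the axial Killing field.

Fix $x_0$ so small that, for $x\le3x_0$, the field $T$ is timelike, $\p_x(xe)>0$, and $|t^*|\sim r$ wherever $|vx|\le\frac12$. Put
\[
\cY=1+\frac{xe}{\p_x(xe)}\,\p_x,\qquad p_0=P1=O(x),\qquad\hat P=P-p_0\cY .
\]
Then $Y\varphi=x^2\p_x(xe)\,\cY\Phi$ and $\hat P1=0$. We consider equations
\begin{equation}\label{model}
(-2\p_v\p_x+P)\Phi=\cN(\Phi),
\end{equation}
where $\cN$ is a combination of the products
\[
\p_v\Phi\,\cY\Phi,\quad\p_v\Phi\,\Omega\Phi,\quad\Omega\Phi\,\cY\Phi,\quad(\Omega\Phi)^2,\quad(\cY\Phi)^2.
\]
The first coefficient is $x$ times a function supported in $\{x\le3x_0,\ |vx|\le\frac12\}$, with bounded derivatives under $x^{-1}\p_v$, $x\p_x$ and $\Omega_i$. The other coefficients are smooth and supported in a fixed compact subset of $\{0<x<3x_0\}$. Let $|\cN|_n$ be the sum of the bounds for these functions up to order $n$. By \eqref{normal}, equation \eqref{model} has the form \eqref{main}, and $Q$ satisfies both null conditions.

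\smallskip\noindent\textbf{Claim.} \emph{Let $n\in\mathbb N$, and let $\mathcal U\subset S^2$ be a small disc away from the poles. There are $\delta<1/n$, a form $\cN_n$ supported in $\{y\in\mathcal U\}$ with $|\cN_n|_n\le2^{-n}$, and a point $o$ with $s=\frac12$ and $x=x_0$, such that:}
\begin{itemize}
\item \emph{$J^-(o)\cap\{v\ge0\}\subset\{y\in\mathcal U\}$;}
\item \emph{with $\eps=\eps(\delta)$ and $\psi_0=\psi$, equation \eqref{model} has a smooth solution on $J^-(o)\setminus\{o\}$ that vanishes for $v\le0$, satisfies Definition \ref{scat} there, and tends to infinity at $o$.}
\end{itemize}

Given the claim, choose disjoint discs $\mathcal U_n$ and let $\cN=\sum_n\cN_n$. All $|\cN|_k$ are finite. On the past of the $n$-th point, the other summands do not affect the solution. By Proposition \ref{uniq}, a scattering solution in $\{t^*\le0,\ r\ge r_+\}$ would agree with the unbounded one. So it suffices to prove the claim.

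Set
\[
K=n+4,\qquad\lambda=\eps/\sqrt\delta,\qquad H=\eps/\delta .
\]
We first choose a small $\beta>0$. We then take $\delta$ small, along a sequence on which $\lambda/|\log\delta|\to\infty$. Implicit constants may depend on $n$ and $\mathcal U$, but not on $\beta$ or $\delta$.

\smallskip\noindent\emph{Step 1: the background pulse.}
Let $\chi(x)$ equal $1$ for $x\le2x_0$ and vanish for $x\ge3x_0$. Take $\cN=\chi p_0(Hm)^{-1}\p_v\Phi\,\cY\Phi$, with a function $m$ to be chosen. For $\Phi=\eps U$, equation \eqref{model} is
\begin{equation}\label{U}
2\p_s\p_xU=\delta\Big[PU-\chi p_0\frac{\p_sU}{m}\,\cY U\Big],\qquad U|_{x=0}=\psi,\quad U|_{s=0}=0 .
\end{equation}
We want $m$ to agree with $\p_sU$ on $I$ and yet be smooth in $v$ uniformly in $\delta$.

On $x\le3x_0$, solve \eqref{U} with $\chi$ replaced by $1$ in formal series $U\sim\sum\delta^jU_j$ and $m\sim\sum\delta^jm_j$. Start from $U_0=\psi$ and $m_0=1$. Define $U_{j+1}$ by integrating the coefficient of $\delta^j$ in the bracket from $s=0$ and $x=0$. Define $m_{j+1}$ as the polynomial in $s$ that equals $\p_sU_{j+1}$ on $I$.

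This is consistent. On $I$ the quotient $\p_sU/m$ equals $1$ through order $\delta^j$, so $2\p_s\p_xU_{j+1}=\hat PU_j$ there. Since $\hat PU_0=0$, induction shows that $U_j|_I$ is a polynomial in $s$ of degree at most $j-1$ for $j\ge1$. Each $U_j$ is smooth, axisymmetric and $O(x^j)$. On $I$, therefore,
\[
\sum_{j\le K}\delta^jU_j=s+\delta w(v,x,y).
\]
Here $w$ is a polynomial in $(v,\delta)$, and the coefficient of $v^i\delta^l$ is $O(x^{i+l+1})$. We now fix
\[
m=\sum_{j\le K}\delta^jm_j=1+\delta^2\p_vw .
\]

The function $\delta^{1/2}U$ is to solve a non-mixing equation \eqref{eqv} with uniformly bounded coefficients. Proposition \ref{strip}, with amplitude $\delta^{1/2}$, gives in the limit $j\to\infty$ an axisymmetric solution of \eqref{U}. It satisfies $Z^\alpha(U-\psi)=O(x)$ up to any prescribed order. Repeated integration of \eqref{U} then shows that
\[
Z^\alpha\Big(U-\sum_{j\le K}\delta^jU_j\Big)=O(\delta^{K+1})\qquad(x\le2x_0).
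\]

In particular, $(2\p_s\p_x-\delta\hat P)U$ and its $Z$ derivatives are $O(\delta^{K+1})$ for $s\in I$ and $x\le2x_0$. Cut this error off in $(s,x)$ near $(\frac12,x_0)$, and remove it by solving the linear equation with zero data. Lemma \ref{lin} and \eqref{commZ} bound the correction; the extra term $\delta\chi p_0\cY$ is of lower order. Near $(\frac12,x_0)$ we obtain an axisymmetric function $U_*$ with
\begin{equation}\label{Ustar}
(-2\p_v\p_x+\hat P)U_*=0,\qquad U_*=s+\delta w_*,\qquad w_*-w=O(\delta^K).
\end{equation}
From now on, $f=O(\delta^K)$ means that the derivatives of order $j$ in $(v,x,y)$ are bounded by $C\delta^{K-j}$, for $j$ up to a fixed large order.

\smallskip\noindent\emph{Step 2: an exact singular solution.}
Let $y_0$ be the centre of $\mathcal U$, and let $o$ be the point $(s,x,y)=(\frac12,x_0,y_0)$. For a constant $k>0$, put
\[
\ell=\eps U_*+\lambda\phi+\eps kx-\mathrm{const},\qquad\ell(o)=0 .
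\]
Note that $\eps=\lambda\sqrt\delta$ and $H\eps=\lambda^2$. Therefore
\[
(-2\p_v\p_x+\hat P)\ell=\lambda b,\qquad b=\hat P(\phi+\sqrt\delta\,kx).
\]
The principal symbol of this operator, evaluated on $d\ell$, is $\lambda^2\Theta_*$. Here $m_*=1+\delta^2\p_vw_*$ and
\[
\Theta_*=-2m_*(k+\delta\p_xw_*)+\sigma_P\big(d\phi+\sqrt\delta\,k\,dx+\delta^{3/2}dw_*\big).
\]
Fix $k$ so large that $\Theta_*\le-1$ near $o$.

For $z<0$ let $F(z)=-\nu^{-1}\log(1-e^{\nu z})$, where $\nu=\beta/\sqrt\delta$. Then $F''=\nu F'(1+F')$. On $\{\ell<0\}$ define
\[
\Phi_*=\eps U_*+F(\ell).
\]
We have $\p_v\Phi_*=Hm_*(1+F')$ and $\Omega\Phi_*=\lambda F'$. Consequently
\[
\frac{\p_v\Phi_*}{Hm_*}-\frac{\Omega\Phi_*}{\lambda}=1,\qquad\lambda^2\Theta_*F''=\frac{\beta\Theta_*}{m_*}\,\p_v\Phi_*\,\Omega\Phi_* .
\]
By \eqref{Ustar},
\[
(-2\p_v\p_x+P)\Phi_*=p_0\cY\Phi_*+b\,\Omega\Phi_*+\lambda^2\Theta_*F''.
\]
Hence $\Phi_*$ solves \eqref{model} exactly, with $\cN$ equal to
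\[
\cN[w_*](\Phi)=\Big(\frac{\p_v\Phi}{Hm_*}-\frac{\Omega\Phi}{\lambda}\Big)\big(p_0\cY\Phi+b\,\Omega\Phi\big)+\frac{\beta\Theta_*}{m_*}\,\p_v\Phi\,\Omega\Phi .
\]

Let $\cN[w]$ be the same expression with $w$ in place of $w_*$. The coefficients of $\cN[w_*]-\cN[w]$ are $O(\delta^K)$.

We form $\cN^0$ from $\cN[w]$ by inserting cutoffs that do not depend on $\delta$. Multiply the term $p_0(Hm)^{-1}\p_v\Phi\,\cY\Phi$ by $\chi(x)$, by a cutoff in $vx$, and by a cutoff in $y$ supported in $\mathcal U$. These last two equal $1$ near $vx=0$ and near $y_0$. Multiply the other terms by a compactly supported cutoff that lives over $\mathcal U$ and equals $1$ near $(v,x,y)=(0,x_0,y_0)$. Because $w$ is polynomial in $(v,\delta)$, with the decay in $x$ found in Step 1,
\begin{equation}\label{N0}
|\cN^0|_n\lesssim\beta+\lambda^{-1}.
\end{equation}
Each of the other terms contains the factor $\Omega\Phi$. So the axisymmetric function $\eps U$ solves \eqref{model} with $\cN=\cN^0$ in the part of the strip where $y$ is near $y_0$.

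\smallskip\noindent\emph{Step 3: the past of $o$.}
On $\cK$, the principal symbol of $-\cL$ is
\[
-2\xi_s\xi_x+\delta\gamma^{AB}\xi_A\xi_B+O\big(\sqrt\delta\,(\xi_x^2+\delta|\xi_y|^2)\big).
\]
Hence $|ds|+|dx|+\delta^{-1/2}|dy|\lesssim d\tau$ along future directed causal curves in $\cK$. In particular, $\operatorname{dist}(y,y_0)\lesssim\sqrt\delta$ on $J^-(o)\cap\{v\ge0\}$.

Define the rescaled distance to $o$, and a neighbourhood of $o$, by
\[
d=|s-\tfrac12|+|x-x_0|+\delta^{-1/2}\operatorname{dist}(y,y_0),\qquad\cB=\{d<c_1\}.
\]
If $c_1$ is small, causal curves from points of $\cB$ to $o$ stay in the region where Step 2 applies. There $\Theta_*\le-1$ and $T\ell>0$. So $d\ell/\eps$ is uniformly timelike in the rescaled metric, and $d\ell\gtrsim\eps\,d\tau$ along these curves. It follows that, for some $c>0$,
\begin{equation}\label{cone}
\ell\le-c\,\eps\,d\qquad\text{on }J^-(o)\cap\cB .
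\end{equation}

\smallskip\noindent\emph{Step 4: gluing.}
Let $c_2=cc_1/8$. Choose a smooth $\zeta$ equal to $0$ on $(-\infty,-2c_2]$ and to $1$ on $[-c_2,\infty)$. On $\cB\cap\{\ell<0\}$ put
\[
\Phi^\sharp=\eps U+\zeta(\ell/\eps)\,(\Phi_*-\eps U),\qquad\cN^1=\zeta(\ell/\eps)\,\big(\cN[w_*]-\cN[w]\big).
\]
The formula for $\cN^1$ is smooth on all of $\cB$. Define the error
\[
\mathcal E=(-2\p_v\p_x+P)\Phi^\sharp-(\cN^0+\cN^1)(\Phi^\sharp).
\]
By Step 2, $\mathcal E$ vanishes outside the slab $\{-2c_2\le\ell/\eps\le-c_2\}$.

On this slab $e^{\nu\ell}\le e^{-c_2\beta\lambda}$. Since $\lambda/|\log\delta|\to\infty$, we have $F(\ell)=\eps\,O(\delta^K)$ there for small $\delta$. \emph{This is the only step that uses the full strength of the hypothesis on $\eps$.} On the slab, therefore,
\[
\Phi^\sharp-\eps U=\eps\,O(\delta^K),\qquad\mathcal E=(\eps+\eps^2)\,O(\delta^{K-2}),\qquad\cY\Phi^\sharp=\eps\big(s+O(\delta)\big).
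\]
As $\eps\ge\sqrt\delta$, the function $\Lambda=\mathcal E/(\cY\Phi^\sharp)^2$, extended by zero, is smooth on $\cB$ and is $O(\delta^{K-3})$.

Let $\zeta_1=O(1)$ be a cutoff supported in $\cB$ and equal to $1$ on $\{d\le c_1/2\}$. Set
\[
\cN_n(\Phi)=\cN^0(\Phi)+\zeta_1\big(\cN^1(\Phi)+\Lambda\,(\cY\Phi)^2\big).
\]
By \eqref{N0} and the choice $K=n+4$, we have $|\cN_n|_n\lesssim\beta+\lambda^{-1}+\delta$. This is at most $2^{-n}$ for small $\beta$ and then small $\delta$.

On $J^-(o)\setminus\{o\}$, define $\Phi$ to be $\Phi^\sharp$ in $\cB$, to be $\eps U$ in the rest of the strip, and to be $0$ for $v\le0$. By \eqref{cone}, $\ell<0$ on $J^-(o)\cap\cB\setminus\{o\}$. Also $\zeta(\ell/\eps)$ and $\Lambda$ vanish on the part of that set where $d\ge c_1/2$. So $\Phi$ is smooth and solves \eqref{model} with $\cN=\cN_n$. It equals $\eps U$ near $x=0$, so it satisfies Definition \ref{scat}. Finally, $F(\ell)\to\infty$ at $o$. This proves the claim and the theorem. \qed

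\end{document}
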